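# Planar pentagon functions in the physical region at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usefulness of pentagon functions rests on their regularity in the physical region, which has so far been established family by family and at fixed weight. We prove it for planar integrals with massless propagators at every loop order, every multiplicity and every order in $\epsilon$. When two massless particles scatter into any number of massless or massive ones, singularities can occur only in soft and collinear limits and on the double-parton-scattering locus. For five-point one-mass kinematics we give explicit complex domains of analyticity that contain the physical region and do not depend on the loop order. As a result, a basis of planar one-mass pentagon functions is well defined at every weight, and its series expansions along an explicit path converge at a guaranteed geometric rate.

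## 1. Introduction

Predictions for multi-particle production at the LHC require loop amplitudes that can be evaluated at millions of phase-space points. Their transcendental part must therefore be written in a basis of functions that is under control in the whole physical region.

For planar five-point scattering with one external mass, such a basis was constructed at two loops and up to weight four in refs. [1,2]. Its regularity was checked explicitly, and two complications were met. Some letters of the alphabet vanish inside the physical region, so the resulting poles must be shown to cancel. In addition, straight integration paths can leave the region, and a random intermediate point is then needed.

In this paper we remove the restrictions on weight and loop order by working directly with the Feynman-parameter integral. We construct one contour deformation that applies to all planar graphs. It shows that the poles always cancel, and it provides a deterministic path with an explicit rate of convergence.

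## 2. State of the art

Function bases and canonical differential equations (DEs) now reach well beyond refs. [1,2], as summarized in table 1.

| Kinematics | Topologies | Loops | Refs. |
|---|---|---|---|
| five-point, one mass | planar | 2 | [1,2,3] |
| five-point, one mass | all | 2 | [4] |
| five-point, two masses | planar | 2 | [5] |
| five-point, massless | planar | 3 | [6] |
| six-point, massless | planar and non-planar | 2 | [7,8] |

*Table 1: Known multiscale integral families with massless propagators.*

All these results concern a fixed loop order. Chebyshev methods [9,10] have made their numerical evaluation efficient. Their convergence rate is set by the nearest complex singularity, and in ref. [9] it is monitored numerically and random intermediate points are still used.

Less is known at all orders. Planar integrals are analytic when all planar invariants lie in a common half-plane, a fact used in the study of crossing [11]. Physical $2\to n$ kinematics lies on the boundary of this domain. The Coleman–Norton picture [12] suggests where singularities occur, but with massless particles one must also control hierarchical limits of the Feynman parameters. This is a real issue: non-planar one-mass integrals are singular inside the physical region already at two loops [4].

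Pinches in parameter space were studied in refs. [13,14]. Ref. [13] excludes them for planar massless $2\to2$ graphs, and ref. [14] surveys examples with up to six legs and proposes a conjectural classification. Candidate all-loop Landau loci of planar graphs were discussed in ref. [15]. The double-parton-scattering, or self-crossing, singularity is well known [16,17]. We are not aware of an earlier proof that it is the only one in the planar physical region.

Our method uses two familiar ideas: the electrical-network form of the Symanzik polynomials, and Doob's transformation of a network by a harmonic function. The latter is related to the dual conformal rescalings of Feynman parameters in ref. [18]. The new ingredient is a transformation by a function with a kink, whose effect can be computed exactly.

## 3. Deformation of planar loop integrals

Consider a planar graph with massless propagators, $L$ loops and $n$ cyclically ordered legs. We write $p_i=x_{i+1}-x_i$ and $X_{ij}=(x_i-x_j)^2$. If $i$ and $j$ are joined by a massless leg, $X_{ij}$ vanishes identically. The other pairs form a set $\mathcal P$, and we treat their $X_{ij}$ as independent complex variables.

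The dual graph is a network with $n$ boundary vertices and $L$ interior vertices. Each propagator $e$ gives an edge whose conductance is the Feynman parameter $\alpha_e$. Let $\mathcal L$ be the Laplacian of this network and $U$ the determinant of its interior block. Eliminating the interior vertices, that is, taking the Schur complement, leaves effective conductances $\Lambda_{ij}$ between boundary vertices. The polynomials $U$ and $U\Lambda_{ij}$ have non-negative coefficients. Up to a constant factor, the scalar integral is

$$
I(X)=\int\frac{\prod_e\alpha_e^{\nu_e}\,d\log\alpha_e}{\mathrm{GL}(1)}\;U^{-D/2}\,V^{-\omega},\qquad V=\frac{F}{U}=-\sum_{\mathcal P}X_{ij}\Lambda_{ij},\tag{1}
$$

with $\omega=\sum_e\nu_e-LD/2$. It is defined for Euclidean $X_{ij}<0$ and continued through $\operatorname{Im}X_{ij}>0$. We set $Q=\sum_{\mathcal P}\Lambda_{ij}$ and discard scaleless integrals.

Two published results take care of numerators and divergences.

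- An integral with a numerator is a finite sum of integrals (1) with shifted $\nu_e$ and $D$, with coefficients polynomial in $X$ [19].
- Near any given $(\nu,D)$, integration by parts in $\alpha$ expresses (1) as a finite sum of integrals with shifted exponents of $\alpha_e$, $U$ and $V$, which converge absolutely when $V$ is replaced by $Q$. The coefficients are polynomial in $X$ and rational in $(\nu,D)$, with denominators independent of $X$ [20,21].

It is therefore enough to continue convergent integrals, holomorphically in both $X$ and the exponents. Every Laurent coefficient in $\epsilon$ then has the same domain. Below, $c$ and $C$ denote positive constants independent of $\alpha$.

### Admissible deformations

Let $T_\lambda$ multiply each $\alpha_e$ by a factor $\rho_e(\alpha;\lambda)$ that is homogeneous of degree zero in $\alpha$ and holomorphic in parameters $\lambda$. We assume that $\rho_e$ is bounded and Lipschitz in $\log\alpha$, locally uniformly in $\lambda$. We also assume that $\rho_e=1$ at a real point $\lambda_0$, and that $\rho_e>0$ for real $\lambda$ near $\lambda_0$.

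We call $(X,\lambda)$ *admissible* if

$$
|\rho_e|\ge c,\qquad |U(T_\lambda\alpha)|\ge c\,U(\alpha),\qquad |V(T_\lambda\alpha;X)|\ge c\,Q(\alpha)\qquad\text{for all }\alpha>0.\tag{2}
$$

**Lemma 1.** *Admissibility is an open condition. Along any path of admissible pairs that starts at $\lambda_0$ and a Euclidean $X$, the integral $I$ has a holomorphic continuation that is locally independent of $\lambda$.*

*Proof.* The functions $\rho_e$, $U(T_\lambda\alpha)/U(\alpha)$ and $F(T_\lambda\alpha;X)/(UQ)(\alpha)$ are holomorphic in $(X,\lambda)$. They are locally bounded uniformly in $\alpha$, because $U$ and $U\Lambda_{ij}$ have non-negative coefficients. Cauchy's estimates then give openness. They also show that the logarithms of these functions, continued along a compact admissible path, are bounded uniformly in $\alpha$.

Let $J(X,\lambda)$ be the integral of the pullback of the integrand of (1) by $T_\lambda$. The Jacobian in the variables $\log\alpha$ is bounded, so the pullback is dominated by the convergent integrand with $V$ replaced by $Q$. Hence $J$ is holomorphic along the path.

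For real $\lambda$ near $\lambda_0$, the map $\log\alpha\mapsto\log\alpha+\log\rho$ is the identity plus a contraction. It is thus a bi-Lipschitz change of variables, and $J=I$ for Euclidean $X$. By the identity theorem, $\partial_\lambda J=0$ along the whole path. ∎

### Rescaling by a harmonic function

Let $\psi$ be a nowhere vanishing function on the vertices. Multiplying each conductance by the product of the values of $\psi$ at its ends changes the Laplacian to

$$
\Psi\,\big[\mathcal L-\operatorname{diag}(\mathcal L\psi/\psi)\big]\,\Psi,\qquad \Psi=\operatorname{diag}\psi,\tag{3}
$$

as one checks entry by entry.

Let $h_k$ be the function that is harmonic at interior vertices and equals $\delta_{kj}$ at the boundary vertex $j$. At each vertex, $Uh_k$ is a sum of some of the monomials of $U$. We denote by $D_v$ the transformation (3) with $\psi=\sum_kv_kh_k$. Since $\mathcal L\psi=0$ in the interior, it acts as

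$$
U\to U\prod_{\text{interior}}\psi^2,\qquad \Lambda_{ij}\to v_iv_j\Lambda_{ij}.\tag{4}
$$

Thus $V(D_v\alpha;X)=V(\alpha;\hat X)$, where $\hat X_{ij}=v_iv_jX_{ij}$.

### Rescaling by a function with a kink

Split the boundary into two sets $A$ and $B$. Let $u=\sum_{k\in A}h_k$, interpolated linearly along each edge in a coordinate $\xi\in[0,1]$. For $\operatorname{Re}t>0$ we define

$$
\psi_t=1+2\,(t^{-1}-1)\min(u,1-u),\qquad K_t:\ \alpha_e\mapsto\alpha_e\Big(\int_0^1\frac{d\xi}{\psi_t^{2}}\Big)^{-1}.\tag{5}
$$

The values of $\psi_t$ lie on the segment $[1,t^{-1}]$, so those of $\psi_t^{-2}$ lie in a sector of opening less than $\pi$. The factor multiplying $\alpha_e$ is therefore bounded above and away from zero. It is a Lipschitz function of the values of $u$ at the ends of $e$, and hence of $\log\alpha$.

To compute the effect of $K_t$, insert a vertex wherever $u$ crosses $1/2$ inside an edge. The two parts of the edge have conductances $\alpha_e/\xi$ and $\alpha_e/(1-\xi)$. By the series law, $K_t$ is the transformation (3) with $\psi=\psi_t$ on this subdivided network.

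Let $Z$ be the set of vertices with $u=1/2$. Eliminate all other interior vertices, and then those vertices of $Z$ that have no resulting conductance to the boundary. This leaves

- conductances $\Lambda^0_{ij}\ge0$ between boundary vertices,
- conductances $\kappa_k(\zeta)\ge0$ from $\zeta\in Z$ to the boundary vertex $k$,
- a Laplacian $\mathcal L_Z$ on $Z$.

Every path from $A$ to $B$ meets $Z$, so $\Lambda^0_{ij}=0$ for $i\in A$, $j\in B$. Put $\kappa=\sum_k\kappa_k$ and $\phi_k=\kappa_k/\kappa$. Harmonicity of $u$ at $\zeta$ says that the vector $\phi(\zeta)$ lies in the convex set

$$
\Pi=\Big\{\phi_k\ge0,\quad \sum_A\phi_k=\sum_B\phi_k=\tfrac12\Big\}.
$$

The operator $H=\kappa^{-1}\mathcal L_Z$ is self-adjoint and non-negative for the scalar product $\langle f,g\rangle=\sum_Z\kappa fg$. For $\theta\ge0$, the matrix $e^{-\theta H}$ is stochastic. If $Z$ is empty, all these scalar products are zero.

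**Lemma 2.** *The map $T=D_v\circ K_t$, with $\lambda=(v,t)$ and $\lambda_0=(1,\dots,1)$, satisfies the assumptions made on $T_\lambda$. It gives*

$$
\Lambda_{ij}(T\alpha)=v_iv_j\big[\Lambda^0_{ij}+Y_{ij}(t)\big],\qquad Y_{ij}(t)=\langle\phi_i,(H+t)^{-1}\phi_j\rangle .\tag{6}
$$

*The first two conditions in (2) hold for $t=1+i\eta$ whenever*

$$
|\eta|\,(1+\log R)<\gamma,\qquad R=\frac{\max|v_k|}{\min|v_k|},\qquad \gamma=\min_k\cos(\arg v_k).\tag{7}
$$

*Proof.* The function $\psi_t$ equals $1$ on the boundary and $t^{-1}$ on $Z$, and it is harmonic elsewhere. Hence $\mathcal L\psi_t/\psi_t=(1-t)\kappa$ on $Z$. By (3), $K_t$ replaces $\mathcal L_Z+\kappa$ by $\mathcal L_Z+t\kappa$, up to the factors $\Psi$. Eliminating $Z$ and using (4) gives (6).

The ratio $U(K_t\alpha)/U(\alpha)$ is a product of a bounded number of factors of three kinds:

- $\psi_t^2$ for each interior vertex of the subdivided network;
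- $(\mu+t)/(\mu+1)$ for each eigenvalue $\mu$ of $H$;
- for each subdivided edge, $t$ divided by a convex combination of values of $\psi_t$.

The last kind arises because subdivision multiplies $U$ by the sum of the two new conductances. Each factor is bounded away from zero, so $|U(K_t\alpha)|\ge cU(\alpha)$. The functions $h_k$ of the network $K_t\alpha$ are therefore bounded and Lipschitz in $\log\alpha$, and $T$ has the required regularity.

It remains to bound $\sum_kv_kh_k$ from below in the network $K_t\alpha$. By (3) it equals $\Phi/\psi_t$, where $\Phi=v$ on the boundary and $\Phi=(H+t)^{-1}\sum_kv_k\phi_k$ on $Z$. At other vertices $\Phi$ is a convex combination of these values. So at each vertex

$$
\Phi(t)=\sum_kv_k\Big[\pi_k+\int_0^\infty e^{-t\theta}\sigma_k(\theta)\,d\theta\Big],\qquad \pi_k,\sigma_k\ge0,\qquad \sum_k\big(\pi_k+\sigma_k(\theta)\big)=1.
$$

The function $f(\theta)=\sum_k|v_k|\sigma_k(\theta)$ satisfies $\sup f\le R\inf f$. With $\theta_0=\log R$ we get

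$$
\int_0^\infty\theta e^{-\theta}f\,d\theta\le\theta_0\int_0^\infty e^{-\theta}f\,d\theta+e^{-\theta_0}\sup f\le(1+\log R)\int_0^\infty e^{-\theta}f\,d\theta .
$$

Let $\bar\Phi\ge\min|v_k|$ be the value of $\Phi(1)$ with $v_k$ replaced by $|v_k|$. Then $\operatorname{Re}\Phi(1)\ge\gamma\bar\Phi$ and $|\Phi(1+i\eta)-\Phi(1)|\le|\eta|(1+\log R)\bar\Phi$. Under (7), $|\Phi|$ is bounded below, and (4) completes the proof. ∎

We will use (6) in the form

$$
V(T\alpha;X)=-V^0+Y(t),\qquad V^0=\sum_{\mathcal P}\hat X_{ij}\Lambda^0_{ij},\qquad Y(t)=\int_0^\infty e^{-t\theta}\,b(\theta)\,d\theta,\tag{8}
$$

where

$$
b(\theta)=\big\langle1,\mathcal B\big(e^{-\theta H/2}\phi\big)\big\rangle,\qquad \mathcal B(\phi)=-\sum_{\mathcal P}\hat X_{ij}\phi_i\phi_j .
$$

The vector $e^{-\theta H/2}\phi$ takes values in $\Pi$. Apart from $V^0$, the kinematics thus enters only through the restriction of one quadratic form to $\Pi$, whatever the graph.

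## 4. Planar integrals in the physical region

We consider two massless incoming particles and any number of massless or massive outgoing ones. A *physical point* has real momenta, no vanishing $X_{ij}$ in $\mathcal P$, and no outgoing momentum parallel to a beam.

In the cyclic ordering, the two beams divide the outgoing legs into two groups, and the dual points into two chains $A$ and $B$. Let $K$ be the total momentum of the group along $A$. We call the channel *simple* if one of the groups is empty or consists of a single massless leg.

For five-point one-mass kinematics, with $p_1^2\ne0$, the invariants are

$$
(X_{12},X_{35},X_{13},X_{25},X_{24},X_{14})=(p_1^2,s_{34},s_{12},s_{15},s_{23},s_{45}).
$$

Five of the six channels are simple. In the sixth, $p_2$ and $p_5$ are incoming, $A=\{1,2\}$ and $B=\{3,4,5\}$. There we introduce coordinates $(v_1,\dots,v_5,z)$ by

$$
\hat X_{12}=\hat X_{35}=1,\qquad \hat X_{13}=\hat X_{25}=\hat X_{24}=\hat X_{14}=-(1+z).\tag{9}
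$$

These equations give $(1+z)^2=s_{12}s_{15}/(p_1^2s_{34})$. They then fix the $v_k$, because the pairs $13,35,52,24,41$ form an odd cycle. Since $s_{12}s_{15}-p_1^2s_{34}=s_{25}\,p_{1\perp}^2$, the interior of the physical region lies in the set $v_k>0$, $z>0$.

**Theorem.** *Take any coefficient in the $\epsilon$-expansion of a planar integral with massless propagators, of any loop order and with any numerator. Its physical value extends holomorphically to the following domains, none of which depends on the graph.*

*(a) In a simple channel, the product of half-planes $\operatorname{Re}(X_{ij}/X^0_{ij})>0$, where $X^0$ is any physical point.*

*(b) In any other channel, a complex neighbourhood of each physical point with $K_\perp\neq0$.*

*(c) In the non-simple five-point one-mass channel, the domain*

$$
\operatorname{Re}v_k>0,\qquad z\ne0,\qquad |\arg z|<\frac12\arctan\frac{\gamma}{1+\log R},\tag{10}
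$$

*with $\gamma$ and $R$ as in (7).*

For the proof we use light-cone coordinates with $x^2=x^+x^--x_\perp^2$, and scale the beam momenta to $(1,0,0)$ and $(0,1,0)$. The beams join the points $a,a'\in A$ to the points $b,b'\in B$. We choose the origin so that

$$
x_a=(-K^+,0,0),\quad x_b=(1-K^+,0,0),\quad x_{a'}=(0,K^-,K_\perp),\quad x_{b'}=(0,K^--1,K_\perp).
$$

Outgoing momenta have positive $\pm$ components. Hence $x^+\le0\le x^-$ on $A$ and $x^-\le0\le x^+$ on $B$, with strict inequalities away from these four points. For pairs in $\mathcal P$ it follows that $X_{ij}>0$ within a chain and $X_{ij}<0$ between the chains.

### Proof of (a)

One chain, say $A$, contains no pair from $\mathcal P$. Take $t=1$, with $v=e^{-i\chi}$ on $A$ and $v=e^{i\chi}$ on $B$, where $|\chi|<\pi/2$. Then (7) holds. The invariants between the chains are unchanged, and those within $B$ are multiplied by $e^{2i\chi}$.

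Write $y_{ij}=\log(-X_{ij})$. Consider the set of $(y,\chi)$ for which the phases $\operatorname{Im}y_{ij}$ between the chains and $\operatorname{Im}y_{ij}+2\chi$ within $B$ all lie in an interval of length less than $\pi$. On this set all $-\hat X_{ij}$ lie in a common open half-plane, so $|V|\ge cQ$ and the set is admissible. It is also convex. By Lemma 1, $I$ is holomorphic and single-valued on its projection to $y$.

At $\chi=0$ the set contains the Euclidean region and the Feynman domain $-\pi<\operatorname{Im}y_{ij}<0$. Physical points have $\operatorname{Im}y_{ij}=0$ between the chains and $\operatorname{Im}y_{ij}=-\pi$ within $B$. Taking $\chi$ close to $\pi/2$ shows that the projection contains every point whose phases differ from these by less than $\pi/2$. ∎

### Proof of (b)

Choose $v_k=1/|x_k^+-x_k^-|$. For $\phi\in\Pi$, the numbers $q_k=v_k\phi_k$ satisfy $\sum q_kx_k^+=\sum q_kx_k^-$. Therefore

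$$
\mathcal B(\phi)=\Big(\sum_kq_kx_k^+\Big)^2+\Big(\sum_kq_k\Big)\sum_kq_k|x_k^+x_k^-|+\sum_{i<j}q_iq_j\,|x_{i\perp}-x_{j\perp}|^2 .\tag{11}
$$

Partition the boundary into blocks $S$: the two pairs $\{a,b\}$ and $\{a',b'\}$, and single points. Write $\phi_S=\sum_{k\in S}\phi_k$.

The second term of (11) is at least $c\phi_k$ for each single point $k$. Because $K_\perp\ne0$, the third term is at least $c\,\phi_{\{a,b\}}\phi_{\{a',b'\}}$. Moreover, every pair in $\mathcal P$ joins two different blocks. Hence on $\Pi$

$$
c\sum_S\phi_S(1-\phi_S)\le\mathcal B(\phi)\le C\sum_S\phi_S(1-\phi_S).
$$

It follows that $c\,\mathcal N(\theta)\le b(\theta)\le C\mathcal N(\theta)$, where $\mathcal N(\theta)=\sum_S\langle\phi_S,e^{-\theta H}(1-\phi_S)\rangle$. These constants, and the others up to (14), depend on the kinematics only.

For any function $f$ on $Z$, with components $f_\mu$ in an orthonormal eigenbasis of $H$,

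$$
\langle f,e^{-\theta H}(1-f)\rangle=\langle f,1-f\rangle+\sum_\mu f_\mu^2\,(1-e^{-\theta\mu}).\tag{12}
$$

So $\mathcal N$ is non-negative, non-decreasing and concave. With $N=\mathcal N(1)$ this gives

$$
N\min(1,\theta)\le\mathcal N(\theta)\le N\max(1,\theta).
$$

Using $\sin x\ge x-x^3/6$ for $x\geq0$, we find

$$
\operatorname{Im}Y(1+i\eta)=-\int_0^\infty e^{-\theta}\sin(\eta\theta)\,b(\theta)\,d\theta\le-c\,\eta N\qquad(0<\eta\le\eta_0),\tag{13}
$$

for some $\eta_0$ that depends on the kinematics only. We choose it small enough for (7) to hold.

For a pair in $\mathcal P$ we have $0\le\langle\phi_i,e^{-\theta H}\phi_j\rangle\le\mathcal N(\theta)$. Hence $|Y_{ij}(t)|\le2N$ for $\operatorname{Re}t=1$. Since $\Lambda^0$ connects only points of the same chain, we also have $V^0\ge c\sum_{\mathcal P}\Lambda^0_{ij}$. Thus $|V|\ge c\eta N$ and $|V|\ge V^0-CN$. With $M=N+\sum_{\mathcal P}\Lambda^0_{ij}$, these bounds and (6) yield

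$$
|V(T\alpha;X)|\ge c\,\eta M,\qquad Q(\alpha)\le CM,\qquad |V(T\alpha;X')-V(T\alpha;X)|\le C\,|X'-X|\,M .\tag{14}
$$

So $(X,v,1+i\eta)$ is admissible for $0<\eta\le\eta_0$. At $\eta=\eta_0$, all $X'$ in a ball around $X$ are admissible, and the radius of the ball is independent of the graph.

It remains to connect this ball to the Feynman prescription. Start from $X+i\delta$, where every invariant in $\mathcal P$ is shifted by $i\delta$ with $\delta>0$. At $t=1$, move $v$ through positive values from $1$ to the value chosen above. Along the way $\operatorname{Im}V\le-c\delta Q$.

Next increase $\eta$ from $0$ to a small $\eta_1\le\eta_0$, which may depend on the graph. Positivity of the coefficients of $U$ and $U\Lambda_{ij}$ gives $\Lambda_{ij}(K_t\alpha)=\Lambda_{ij}(\alpha)(1+O(\eta))$, uniformly in $\alpha$. Together with (13), this keeps $\operatorname{Im}V\le-c\delta Q$.

Finally, send $\delta\to0$ and then increase $\eta$ to $\eta_0$. The whole path is admissible. By Lemma 1, the function obtained on the ball continues $I(X+i0)$. ∎

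### Proof of (c)

We use the coordinates $v_k$ of (9) as deformation parameters, and put

$$
m=\phi_2+\phi_3+\tfrac12\phi_4,\qquad d=2\phi_2-2\phi_3-\phi_4 .
$$

On $\Pi$, direct substitution gives

$$
4\mathcal B=\big[d^2+\phi_4+\phi_4(1-\phi_4)\big]+z\,\big[2m(1-m)+\tfrac12d^2+\phi_4\big].
$$

Accordingly $4Y=Y_0+zY_1$. The Laplace transform of (12) gives

$$
\begin{aligned}
tY_0&=\langle\phi_4,2-\phi_4\rangle+\sum_\mu\Big[d_\mu^2\,\frac{t}{\mu+t}+\phi_{4,\mu}^2\,\frac{\mu}{\mu+t}\Big],\\
tY_1&=\big\langle1,\,2m(1-m)-\tfrac12d^2+\phi_4\big\rangle+\sum_\mu\Big[2m_\mu^2\,\frac{\mu}{\mu+t}+\tfrac12d_\mu^2\Big(1+\frac{t}{\mu+t}\Big)\Big].
\end{aligned}\tag{15}
$$

The first term of $tY_1$ is non-negative. Indeed, $2m(1-m)-\frac12d^2=\sum_\pm m_\pm(1-m_\pm)$, where $m_\pm=m\pm d/2$ lie in $[0,1]$.

Let $t=1+i\eta$, with $\eta>0$ obeying (7), and let $\beta=\arctan\eta<\pi/4$. The phase of $\mu/(\mu+t)$ lies in $[-\beta,0]$. The number $t/(\mu+t)$ has phase in $[0,\beta]$ and modulus at most one, so the phase of $1+t/(\mu+t)$ lies in $[0,\beta/2]$.

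Hence every term of $Y_0$ has its phase in $[-2\beta,0]$, and every term of $Y_1$ has its phase in $[-2\beta,-\beta/2]$. The modulus of each term is comparable to its value at $t=1$, uniformly in $\mu$.

From (9) we have $Y_1=4(Y_{13}+Y_{25}+Y_{24}+Y_{14})$ and $Y_0=Y_1-4(Y_{12}+Y_{35})$. Since (15) shows that $Y_0(1)\ge0$, we obtain

$$
Y_0(1)\le Y_1(1),\qquad Q\le V^0+\tfrac12Y_1(1),\qquad V^0=\Lambda^0_{12}+\Lambda^0_{35}\ge0 .
$$

Now suppose that $|\arg z|<\beta/2$. The terms of $zY_1$ then have phases in a compact subinterval of $(-\pi,0)$, and $\operatorname{Im}Y_0\le0$. Therefore $\operatorname{Im}Y\le-cY_1(1)$ and $|Y|\le CY_1(1)$. By (8), $|V|\ge c\,(V^0+Y_1(1))\ge cQ$.

We have shown that all $(v,z,\eta)$ with $0<\eta<\gamma/(1+\log R)$ and $|\arg z|<\frac12\arctan\eta$ are admissible. This set is contractible, as one sees by first shrinking the phases of $v$ and $z$ to zero. It projects onto (10), and the fibres are intervals. At real $v$ and $z$ it is connected to the Feynman prescription by the path used in (b). Lemma 1 thus gives a single-valued holomorphic function on (10). ∎

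The exception in (b) is necessary. At $v_k=1$ and $z=0$, the one-loop box with dual points $1,2,3,5$ has $F=-(\alpha_1-\alpha_5)(\alpha_2-\alpha_3)$, which is the double-parton-scattering pinch [16]. In a non-simple five-point channel one group is a single particle, so $K_\perp=0$ forces the Gram determinant $\Delta_5$ to vanish. **Planar five-point integrals are therefore analytic in the whole interior of the physical region, at any loop order and for any masses of the outgoing particles.**

## 5. One-mass pentagon functions at all weights

We now apply the theorem to function bases. Consider any finite set of planar five-point one-mass families, of any loop order, that obey canonical DEs

$$
d\vec f=\epsilon\sum_ia^{(i)}\,d\log W_i\;\vec f,\qquad \vec f=\sum_{w\ge0}\epsilon^w\vec f^{(w)},
$$

with algebraic letters $W_i$ whose forms $d\log W_i$ are linearly independent. We assume that each $f_j$ is $\sqrt{G_j}$ times a combination of Feynman integrals with rational coefficients, where $G_j$ is a square-free polynomial, possibly constant. The two-loop families of ref. [3] are of this form, with $G_j$ built from Gram determinants.

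**Corollary 1.** *At every weight $w$:*

*(i) $f_j^{(w)}=\sqrt{G_j}\,g_j^{(w)}$, where $g_j^{(w)}$ is holomorphic in the domain (a) or (c) of the theorem.*

*(ii) Among the components of weight at most $w$ there is an algebraically independent set such that all the others are polynomials in it with constant coefficients.*

*Proof.* (i) By the theorem, $g_j^{(w)}$ is meromorphic in the domain. Suppose that it has a polar divisor, and approach a generic point of the divisor along a transverse line with parameter $\tau\to0$. Since $G_j$ is square-free, $f_j^{(w)}$ would grow at least like $|\tau|^{-1/2}$. But it is a combination of iterated integrals of logarithmic forms, so it grows at most like a power of $\log|\tau|$. Hence there are no poles.

(ii) This is the usual Kolchin–Ostrowski argument. Iterated integrals of distinct words in the $d\log W_i$ are linearly independent over algebraic functions [22]. It is thus enough to consider relations with constant coefficients. Let $\partial_i$ be the derivation that removes a last letter $W_i$ from a word. It lowers the length, and only constants are annihilated by all the $\partial_i$.

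Order the components by weight. Let $\mathcal A$ be the $\mathbb C$-algebra generated by those that precede a component $f$. By the DE, $\mathcal A$ is stable under the $\partial_i$ and contains $\partial_if$. If $f$ is transcendental over $\mathcal A$, we add it to the basis.

Otherwise, let $k$ be the minimal degree of a relation for $f$ over $\mathcal A$. The coefficients of $f^k$ in such relations, together with zero, form an ideal that is stable under the $\partial_i$. A nonzero element of minimal length in this ideal is a constant. So there is a relation $f^k+Pf^{k-1}+\dots=0$. Applying $\partial_i$ and using minimality gives $\partial_i(kf+P)=0$ for all $i$. Hence $f\in\mathcal A$. ∎

It follows that the poles from letters that vanish inside the physical region cancel at every weight. In refs. [1,2] this was verified up to weight four. The boundary $\Delta_5=0$ is also harmless wherever it lies in the domains (a) and (c). No $\log\Delta_5$ appears there, and the functions normalized by $\sqrt{\Delta_5}$ vanish on it.

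### Numerical evaluation

Because the $g_j^{(w)}$ are regular at $\Delta_5=0$, the integration path need not stay inside the physical region. For each ordering of the legs we use the coordinates $\log|X_{ij}|$ in a simple channel, and $(\log v_k,\log z)$ in the remaining one. We join the initial point to the target point by the straight segment in these coordinates, with parameter $\tau\in[0,1]$. The square root $\sqrt{G_j}$ is restored at the end.

Let $\ell$ be the largest difference of a coordinate between the two endpoints. Define

$$
r=\frac\pi2\quad\text{(simple channels)},\qquad r=\frac1{4(1+\log R_*)}\quad\text{(remaining channel)},
$$

where $R_*$ is the larger of the values of $R$ at the endpoints.

**Corollary 2.** *Every $g_j^{(w)}$ is holomorphic for complex $\tau$ within distance $r/\ell$ of $[0,1]$. The error of its Chebyshev series truncated at degree $k$ is $O(\varrho^{-k})$ for any*

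$$
1<\varrho<\frac{2r}{\ell}+\sqrt{1+\frac{4r^2}{\ell^2}} .\tag{16}
$$

*Proof.* For simple channels, holomorphy follows at once from (a). In the remaining channel $\log R$ is convex along the segment. Within distance $r/\ell$ of the segment we therefore have $|\arg v_k|<r$, $|\arg z|<r$ and $\log R\le\log R_*+2r$. As $r\le1/4$,

$$
\frac{\gamma}{1+\log R}\ge\frac{0.96}{1.5\,(1+\log R_*)}=2.56\,r,\qquad \arctan(2.56\,r)\ge4r\arctan(0.64)>2r .
$$

So (10) holds. After mapping $[0,1]$ to $[-1,1]$, the region of holomorphy contains the interior of the Bernstein ellipse with semi-minor axis $2r/\ell$. Bernstein's theorem gives (16). ∎

The rate (16) does not depend on the loop order, the weight or the alphabet. It deteriorates only through logarithms of ratios of scales, among which we count $z$.

In the five simple channels one can say more. The domain (a) is the unit polydisc in the variables

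$$
\frac{X_{ij}-X^0_{ij}}{X_{ij}+X^0_{ij}} .
$$

A single Taylor series in these variables therefore converges to $g_j^{(w)}$ in the entire physical region. The same holds for all planar massless five-point integrals, including the three-loop ones of ref. [6], since every massless five-point channel is simple.

## 6. Conclusions

We have proved that planar integrals with massless propagators, for two massless incoming particles, have no physical-region singularities other than soft and collinear limits and double parton scattering. This holds at all loop orders and multiplicities, and it does not assume that the integrals are polylogarithmic. Planarity cannot be dropped, as ref. [4] shows.

For five-point one-mass scattering, the result extends the regularity of the planar function basis from two loops and weight four to every weight, and to every loop order at which canonical DEs of the stated form exist. It also replaces random paths by explicit ones with a guaranteed rate of convergence.

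We have not derived new DEs, enumerated the basis beyond weight four, or shown that the constants in Corollary 1 are zeta values. Corollary 2 bounds the truncation error only, with a prefactor that depends on the function. Rounding errors near the spurious poles of the DEs remain to be studied in a numerical implementation, which we have not carried out.
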